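\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SL}{SL}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\title{On the Quebbemann--Rains bounds for the involutions of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Atkin--Lehner involutions that preserve the class of an $n$-dimensional
integral lattice form an elementary abelian 2-group. Quebbemann and Rains showed
that its rank is at most $2[n/2]$, that its rank modulo squares is at most
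$2v_2(n)$, and that both estimates are sharp for every $n$. We prove each bound
by a short induction that halves the dimension. Beyond linear algebra, the
inductions rest on the fact that a nontrivial finite 2-group has a central
involution.
\end{abstract}

\section*{Introduction}

An integral lattice is strongly modular if it is isometric to each of its
rescaled partial duals (\cite{Q}, \cite{R-S}). The main result of Quebbemann and
Rains \cite[Theorems 2.2 and 3.2]{Q-R} says how many of these duals can be
isometric to a given lattice of dimension $n$. The maximum is $4^{[n/2]}$ in
general. It is $4^{v_2(n)}$ if similarity factors are counted modulo squares,
where $2^{v_2(n)}$ is the largest power of 2 dividing $n$. We give a simpler
proof of this result, including the existence of lattices attaining both bounds.

In \cite{Q-R} each bound comes from a theorem on finite 2-groups. The first says
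that a finite 2-subgroup of $\GL_n(\R)$ needs at most $n$ generators; related
results over other fields are in \cite{I}, \cite{W}, \cite{K}. The proof outlined
in \cite{Q-R} uses the description of real representations as monomial or induced
from dihedral ones, a stronger inductive statement about all normal subgroups,
and a separate estimate over $\C$. Here we pair off the eigenspaces of a maximal
abelian normal subgroup. The quotient by that subgroup becomes a real linear
group of at most half the degree, and the theorem serves as its own induction
hypothesis.

The second theorem is proved in \cite{Q-R} by character theory. A cyclotomic
argument shows that the character vanishes off a certain subgroup, its
restriction is decomposed under the joint action of the group and a Galois
group, and a further parity argument accounts for $\sqrt2$. None of these steps
occurs below. We restrict to an eigenspace of one matrix whose square is scalar,
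and we allow the ground field to grow. Halving the dimension then costs at most
two factors of 2, one for a subgroup and one for a quadratic extension.

We keep from \cite{Q-R} the passage to a Sylow subgroup and the way of
assembling examples from binary lattices, and we supply the proofs. The only
result quoted from beyond basic algebra is Weber's classical theorem on primes
represented by a binary form. It serves to choose the primes in one family of
examples and plays no part in the bounds. The separate discussion of single
involutions in \cite[Section~4]{Q-R} is not treated here.

\section{Lattices and 2-groups}

Let $\Lambda\subset\R^n$ be an integral lattice with dual $\Lambda^*$. Its level
$\ell$ is the exponent of $\Lambda^*/\Lambda$. The positive divisors $m$ of
$\ell$ with $\gcd(m,\ell/m)=1$ form an elementary abelian 2-group $W(\ell)$ under
$m*m'=mm'/\gcd(m,m')^2$, whose rank is the number of primes dividing $\ell$. Put
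\[
  \Lambda_m=\sqrt m\,(\Lambda^*\cap m^{-1}\Lambda),\qquad
  I(\Lambda)=\{m\in W(\ell)\mid \Lambda_m \text{ is isometric to }\Lambda\},
\]
and let $B(\Lambda)$ consist of the perfect squares in $I(\Lambda)$. Strong
modularity means $I(\Lambda)=W(\ell)$.

By the elementary divisor theorem there are positive integers
$d_1|\cdots|d_n=\ell$ and a basis $u_1,\ldots,u_n$ of $\R^n$ such that
\[
  \Lambda=\bigoplus \Z\, d_i^{1/2}u_i,\qquad
  \Lambda^*=\bigoplus \Z\, d_i^{-1/2}u_i .
\]
The same formulas describe $\Lambda_m$ and its dual
$m^{-1/2}(\Lambda+m\Lambda^*)$ once $d_i$ is replaced by $md_i/\gcd(m,d_i)^2$.
This changes the exponent $v_p(d_i)$ to $v_p(\ell)-v_p(d_i)$ for the primes
$p|m$ and keeps the other exponents. Hence $(\Lambda_m)_{m'}=\Lambda_{m*m'}$.
Also the $\Lambda_m$ are pairwise distinct, since $d_n$ becomes $\ell/m$.

Consequently the $\sigma\in\Ort_n(\R)$ with $\sigma\Lambda=\Lambda_m$ for some
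$m=m(\sigma)$ form a group $\Iso(\Lambda)$, and $\sigma\mapsto m(\sigma)$ is a
homomorphism with image $I(\Lambda)$ and finite kernel $\Aut(\Lambda)$. Fix a
Sylow 2-subgroup $G_\Lambda$ of $\Iso(\Lambda)$. It contains the central element
$-\id$ and still maps onto $I(\Lambda)$.

For the examples we need strongly modular binary lattices. These were classified
by Rains \cite{R}, but one explicit family is enough. Let $a,b,m$ be positive
integers with $\gcd(a,mb)=1$ and $m'=a^2-mb^2>0$. Let $L=\Z e_1+\Z e_2$ have the
Gram matrix
\[
  \begin{pmatrix} ma & mb\\ mb & a\end{pmatrix}.
\]
The entries are coprime, so $L^*/L$ is cyclic of order $mm'$, and
$\gcd(m,m')=1$. As $e_1/m\in L^*$, the lattice $L_m$ has the basis
$\sqrt m\,e_2,\ e_1/\sqrt m$. This basis has the same Gram matrix, so
$m\in I(L)$. A quarter turn carries any plane lattice of determinant $D$ to
$\sqrt D$ times its dual, so also $mm'\in I(L)$. Thus $L$ is strongly modular
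when $m$ and $m'$ are prime powers. For any odd prime $p$ we obtain the
following levels, each with some prime $q>p$.
\begin{itemize}
\item[--]
Level $p^2q^2$. Let $q$ be a prime factor of $2^p-1$, so that
$q\equiv1\pmod{2p}$. Take $m=p^2$, $a=(q^2+1)/2$ and $b=(q^2-1)/(2p)$. Then
$a-pb=1$ and $m'=a+pb=q^2$.
\item[--]
Level $pq$. Weber's theorem \cite{We} states that a primitive integral binary
quadratic form of nonsquare discriminant, if not negative definite, represents
infinitely many primes. Choose a prime $q=a^2-pb^2>p$ with $a,b>0$ and take
$m=p$. The primality of $q$ forces $\gcd(a,pb)=1$.
\end{itemize}
Since $p$ may be arbitrarily large, each type provides infinitely many lattices
with pairwise coprime levels.

To combine them we use the partial dual
$\Lambda^{(p)}=\Lambda^*\cap\Z[1/p]\Lambda$. Locally it equals $\Lambda^*$ at $p$
and $\Lambda$ at every other prime, so its formation commutes with orthogonal
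sums and tensor products. If $m$ is the $p$-part of $\ell$, then
$\Lambda_m=\sqrt m\,\Lambda^{(p)}$. These $m$ generate $W(\ell)$, so strong
modularity can be checked one prime at a time.

\section{The bound for arbitrary level}

For a finite 2-group $G$, let $\overline G$ be its largest elementary abelian
quotient and put $d(G)=\dim_{\F_2}\overline G$. If $N$ is a normal subgroup with
image $N_0$ in $\overline G$, then
\begin{equation}\label{eq}
  d(G)=d(G/N)+d(N_0),\qquad d(N_0)\le d(N).
\end{equation}

\begin{thm}\label{real}
Every finite $2$-group $G\subset\GL_n(\R)$ satisfies $d(G)\le n$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Suppose that
$\R^n=U\oplus U'$ with nonzero invariant summands, and let $N$ be the kernel of
the action on $U$. Then $G/N$ is faithful on $U$ and $N$ is faithful on $U'$, so
(\ref{eq}) gives the result. We may therefore assume that $G$ is irreducible and
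$n>1$.

Let $A$ be a maximal abelian normal subgroup, with image $A_0$ in $\overline G$.
It is its own centralizer: otherwise $C_G(A)/A$ would contain a nontrivial
central element of $G/A$, which could be adjoined to $A$. Diagonalize $A$ over
$\C$, and let $X$ be the set of distinct homomorphisms $A\to\C^\times$ on the
diagonal. Then $\#X\le n$. Since $X$ separates the elements of $A$, conjugation
gives a faithful action of $G/A$ on $X$.

We shall divide $X$ into pairs $\{\chi_i,\chi_i'\}$, $1\le i\le k$, which are
permuted by $G$, and show that $d(A_0)\le k$. This suffices. Indeed, $G/A$ then
acts faithfully, by signed permutations, on the real vector space whose basis
consists of the $k$ formal differences $\chi_i-\chi_i'$. So $d(G/A)\le k$ by
induction, and $d(G)\le 2k\le n$ by (\ref{eq}).

If no member of $X$ is real-valued, pair each with its complex conjugate. Then
$(\chi_1,\ldots,\chi_k)$ embeds $A$ in a product of $k$ cyclic groups, whence
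$d(A_0)\le d(A)\le k$.

Otherwise $A$ has a common eigenvector in $\R^n$. By irreducibility such vectors
span $\R^n$, all members of $X$ take values in $\{\pm1\}$, and $G$ is transitive
on $X$. Also $G\ne A$, as $n>1$. Choose $z\in G$ representing a central
involution of $G/A$. Its fixed points form a proper $G$-stable subset of $X$, so
there are none, and we take the orbits of $z$ as our pairs. The endomorphism
$a\mapsto zaz^{-1}a^{-1}$ of $A$ has kernel $C_A(z)$, so its image has index
$\#C_A(z)$ in $A$. That image consists of commutators and is trivial in
$\overline G$. Hence $\#A_0\le\#C_A(z)$. Finally, $\chi_i$ and $\chi_i'$ agree on
$C_A(z)$, so an element of this group is determined by $k$ signs. Thus
$\#A_0\le2^k$.
\end{proof}

\begin{thm}\label{general}
Every integral lattice $\Lambda$ of dimension $n$ satisfies
\[
  d(I(\Lambda))\le 2[n/2].
\]
Thus the level of a strongly modular lattice has at most $2[n/2]$ distinct prime
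factors. For each $n$, equality holds for some strongly modular lattice.
\end{thm}

\begin{proof}
Since $I(\Lambda)$ is a quotient of $G_\Lambda$, we have $d(I(\Lambda))\le n$.
For odd $n$ we have $G_\Lambda=(G_\Lambda\cap\SL_n(\R))\times\{\pm\id\}$, and the
first factor maps onto $I(\Lambda)$. So in that case
$d(I(\Lambda))\le d(G_\Lambda)-1\le n-1$.

For equality, take strongly modular binary lattices $L_i$, $1\le i\le[n/2]$, of
pairwise coprime levels $k_i^2$, where $k_i=p_iq_i$. If $n$ is odd, add $L_0=\Z$
with $k_0=1$. Put $k=\prod k_i$ and form the orthogonal sum
\[
  \Lambda=\bigoplus_i\sqrt{k/k_i}\;L_i .
\]
The summands have levels $kk_i$, so $\Lambda$ has level $k^2$. Let $p$ be a prime
factor of $k_i$. Passing to $\Lambda_{p^2}=p\Lambda^{(p)}$ replaces $L_i$ by the
isometric lattice $(L_i)_{p^2}$. It leaves each summand with $j\ne i$ unchanged,
because $L_j$ is unimodular at $p$ and $p$ divides $k/k_j$ exactly once. So
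$\Lambda$ is strongly modular, and $2[n/2]$ primes divide its level.
\end{proof}

The proof of Theorem~\ref{real} was suggested by the theorem of Borel and Serre
\cite{B-S} that a finite nilpotent subgroup of a compact Lie group normalizes a
maximal torus. Our signed permutations imitate the action of the Weyl group on
the Lie algebra of that torus. The last step, in which an element exchanging two
halves of an elementary abelian group halves its contribution, also occurs in
Klopsch's treatment of wreath products \cite[Proposition~3.4]{K}.

\section{The bound modulo squares}

Let $\mu$ be the group of all complex roots of unity, and let $F$ be any subfield
of $\C$. Consider a group $\Gamma\subset\GL_n(F)$ with finite image in
$\PGL_n(F)$. Each $\tau\in\Gamma$ has a scalar power, so all its eigenvalues have
the same class $\lambda(\tau)$ in $\C^\times/\mu$. This group is torsion-free and
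$\lambda(\tau)^n$ is the class of $\det\tau$, so $\lambda$ is a homomorphism.
Reducing modulo $F^\times$ gives a homomorphism
\[
  \lambda_F:\Gamma\longrightarrow\C^\times/\mu F^\times .
\]
It is trivial on scalars and therefore has finite image. Being defined by an
eigenvalue, it can be computed on any nonzero invariant subspace.

We need one fact about enlarging the field:
\begin{equation}\label{quad}
  \text{if $[K:F]\le2$, a finite subgroup $H$ of $\mu K^\times/\mu F^\times$
  has order 1 or 2.}
\end{equation}
The argument is the familiar one for Hasse's unit index (compare
\cite[Theorem~4.12]{Wa}). Assume $K\ne F$, write $y\mapsto y'$ for the
conjugation of $K/F$, and choose representatives $y\in K^\times$ for the elements
of $H$. Each has a power in $F^\times$, so $y/y'\in\mu$. The homomorphism
$y\mapsto y/y'$ on $K^\times$ has kernel $F^\times$, and finitely many roots of
unity generate a cyclic group. So the representatives generate a cyclic group
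modulo $F^\times$, and $H$ is cyclic. Since
$y^2=(y/y')(yy')\in\mu F^\times$, its order is at most 2.

\begin{thm}\label{proj}
Let $F$ be a subfield of $\C$, and let $\Gamma\subset\GL_n(F)$ be a group whose
image in $\PGL_n(F)$ is a finite $2$-group. Then $\#\lambda_F(\Gamma)$ divides
$n^2$.
\end{thm}

\begin{proof}
We use induction on $n$, for all $F$ at once. If $\Gamma$ consists of scalars,
there is nothing to prove. Otherwise choose $z\in\Gamma$ representing a central
involution of the image in $\PGL_n(F)$. Then $z^2=c\cdot\id$ with
$c\in F^\times$. For $\tau\in\Gamma$ the matrix $\tau z\tau^{-1}$ is a scalar
multiple of $z$ with the same square, so it is $\pm z$. Put $K=F(\sqrt c)$. Then
$\Gamma$ permutes the two eigenspaces $V_+,V_-\subset K^n$ of $z$. Their
dimensions $n_+,n_-$ are positive and have sum $n$.

Suppose $n_+\ne n_-$. Then $\Gamma$ preserves both spaces, and $K=F$ because
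$\Tr z=(n_+-n_-)\sqrt c$ lies in $F$. By induction $\#\lambda_F(\Gamma)$ divides
both $n_+^2$ and $n_-^2$. Hence it divides $\gcd(n_+,n_-)^2$, which divides $n^2$.

Suppose $n_+=n_-=n/2$. The stabilizer $\Gamma_0$ of $V_+$ has index at most 2 in
$\Gamma$. By induction, applied to its action on $V_+$ over $K$, the order of
$\lambda_K(\Gamma_0)$ divides $(n/2)^2$. By (\ref{quad}), the kernel of the
natural surjection $\lambda_F(\Gamma_0)\to\lambda_K(\Gamma_0)$ has order at most
2. So $\#\lambda_F(\Gamma)$ divides $2\cdot2\cdot(n/2)^2=n^2$.
\end{proof}

\begin{thm}\label{squarefree}
Every integral lattice $\Lambda$ of dimension $n$ satisfies
\[
  d(I(\Lambda)/B(\Lambda))\le 2v_2(n).
\]
Thus if the level of a strongly modular lattice is squarefree, it has at most
$2v_2(n)$ prime factors. For each $n$, equality holds for some strongly modular
lattice of squarefree level.
\end{thm}

\begin{proof}
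If $\sigma\Lambda=\Lambda_m$, then $\sqrt m\,\sigma$ maps $\Lambda$ onto
$m\Lambda^*\cap\Lambda$. Hence, in a basis of $\Lambda$,
\[
  \Gamma=\{\,t\sqrt{m(\sigma)}\,\sigma\mid t\in\Q^\times,\ \sigma\in G_\Lambda\}
\]
is a subgroup of $\GL_n(\Q)$. Its image in $\PGL_n(\Q)$ is the 2-group
$G_\Lambda/\{\pm\id\}$. The eigenvalues of $\sigma$ are roots of unity, so
$\lambda_\Q$ sends $t\sqrt m\,\sigma$ to the class of $\sqrt m$. Taking absolute
values shows that $\sqrt m\in\mu\Q^\times$ exactly when $m$ is a square.
Therefore $\lambda_\Q(\Gamma)\cong I(\Lambda)/B(\Lambda)$. By Theorem~\ref{proj}
the order of this elementary abelian 2-group divides $n^2$, which is the bound.

For equality, write $n=2^ef$ with $f$ odd. Take strongly modular binary lattices
$L_1,\ldots,L_e$ of pairwise coprime levels $p_iq_i$, and put
\[
  \Lambda=L_1\otimes\cdots\otimes L_e\otimes\Z^f .
\]
Its level is $\prod p_iq_i$. For $p\in\{p_i,q_i\}$ all factors other than $L_i$
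are unimodular at $p$. So passing to $\Lambda_p=\sqrt p\,\Lambda^{(p)}$ only
replaces $L_i$ by the isometric lattice $(L_i)_p$. Thus $\Lambda$ is strongly
modular, $B(\Lambda)$ is trivial, and $d(I(\Lambda))=2e$.
\end{proof}

The first paragraph of this proof applies equally to any finite 2-group $G$
whose elements are rational matrices multiplied by square roots of positive
integers. It shows that the index of $G\cap\GL_n(\Q)$ in $G$ divides $n^2$. So
Theorem~\ref{proj} also contains the group-theoretic statement
\cite[Theorem~3.1]{Q-R}, as the case $F=\Q$.

\end{document}
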